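# Bäcklund Transformations for Abelian and Non-Abelian Affine Toda Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäcklund-gauge transformations are classified for the abelian and non-abelian Toda hierarchies of all affine algebras, twisted or not. They fall into families labelled by coweights, and the number of auxiliary fields in each family equals the codimension of a generic orbit of the zero grade group. This leads to the complete list of models admitting a type I transformation, that is, one without auxiliary fields. The list contains twisted and exceptional models, and it is unchanged when the arrows of the Dynkin diagram are reversed. The type II matrix conjectured for $sl(n+1)$ by de Carvalho Ferreira, Gomes, Lobo and Zimerman is established, together with its inversion formula, for every $n$ and every flow.

## 1 Introduction

An affine algebra and a gradation determine, through the zero curvature representation, a Toda equation and a hierarchy of flows [2, 3]. The principal gradation gives the abelian affine Toda models. Other gradations give non-abelian models, among them the homogeneous and symmetric space sine-Gordon theories [4].

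Bäcklund transformations (BT) relate two solutions of such a model and supply the sewing conditions of integrable defects. The type I BT of the abelian $A_n$ model, which involves only the two solutions, is due to Fordy and Gibbons [5]. No other abelian affine Toda model supports a type I defect [6]. Defects with auxiliary fields were introduced for the Tzitzéica model in [7], and were extended to $A_n$ in [8] and to other classical algebras in [9, 10]. The $E$ series was left open in [11].

In ref. [1] the BT of the abelian $A_n$ hierarchy were constructed as gauge transformations and sorted by their graded structure. A type II matrix with $n$ auxiliary fields was conjectured there and verified for $n\le3$. The authors proposed extending the method to other algebras and to homogeneous and mixed gradations. They also suggested that the twist of the algebra is the reason why the Tzitzéica model has no type I BT.

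In this paper we treat all affine algebras, in all gradations for which the grades $0,\pm1$ generate the algebra. The main results are a formula for the number of auxiliary fields (Theorem 2) and the list of all models with a type I BT (Theorem 3). The list shows that a twist is not in itself an obstruction. As in [1], we work locally over $\mathbb C$, with gauge transformations that are rational in the spectral parameter and have invertible highest and lowest grade terms.

Several ingredients are known. Dressing by rational loops is classical [12, 13, 14], as is its interpretation by Hecke modifications [15]. Our use of Serre duality follows an idea of Hurtubise and Markman [16]. For the homogeneous gradation and one pole, the orbit problem that we meet was studied by Achar and Henderson [17]. We use two dense orbits from the work of Brylinski and Kostant [18], and dense orbits on orthogonal flag varieties were classified by Kimelfeld [19]. Some entries of our list are familiar dressing factors. To our knowledge, the general count of auxiliary fields and the complete list are new.

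In section 2 we define the models, classify their BT and count the auxiliary fields. Section 3 determines when type I occurs. In section 4 we prove the conjecture of [1], and in section 5 we extend the results to higher flows. Appendix A states the standard facts that we use, and Appendix B contains the orbit computations for gradations of order four.

## 2 The Model

Take an affine Dynkin diagram with twist $r$ and Kac labels $a_i$, and mark a non-empty set $J$ of its nodes. Give the Chevalley generator $e_i$ grade 1 if $i\in J$ and grade 0 otherwise. The principal gradation has all nodes marked. The graded algebra is realized as
$$\hat{\mathfrak g}=\bigoplus_k z^k\mathfrak g_k,\qquad \tau|_{\mathfrak g_k}=\omega^k,\qquad \omega=e^{2\pi i/m},\qquad m=r\sum_{i\in J}a_i ,$$
where $\tau$ is an automorphism of order $m$ of a simple Lie algebra $\mathfrak g$ (A1).

Let $G$ be the adjoint group of $\mathfrak g$ and $K$ the subgroup fixed by $\tau$. The identity component of $K$ is $K^\circ$, and its Lie algebra is $\mathfrak k=\mathfrak g_0$. For constant $E_\pm\in\mathfrak g_{\pm1}$ and a field $B(x,t)\in K$, the Lax pair
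$$A_x=zE_++B^{-1}\partial_xB,\qquad A_t=z^{-1}B^{-1}E_-B \tag{2.1}$$
is flat if and only if
$$\partial_t(B^{-1}\partial_xB)=[E_+,B^{-1}E_-B]. \tag{2.2}$$

A Bäcklund-gauge transformation from $B$ to $\tilde B$ is a solution of
$$\partial U=UA-\tilde AU,\qquad \partial=\partial_x,\ \partial_t . \tag{2.3}$$
Here $U$ is a $G$-valued rational function of $z$, regular at $0$ and $\infty$, with $U(\omega z)=\tau(U(z))$. The graded matrices of [1], taken up to scalars, are of this kind.

By (2.3), the value $U(\infty)$ commutes with $E_+$ and is independent of $t$. It can be absorbed by the symmetry $\tilde B\to\tilde BU(\infty)$, so we set $U(\infty)=1$. We write
$$U=\exp(z^{-1}P+\cdots)\ \text{ at }\infty,\qquad U=u\exp(zQ+\cdots)\ \text{ at }0,\qquad u\in K .$$

### 2.1 Classification of Bäcklund-gauge Transformations

Let $\partial\Psi=\Psi A$ and $\partial\tilde\Psi=\tilde\Psi\tilde A$, with $\Psi=\tilde\Psi=1$ at the origin. Then (2.3) gives $U=\tilde\Psi^{-1}U_0\Psi$, where $U_0$ is the initial value. Since $\Psi$ and $\tilde\Psi$ are regular for $z\ne0,\infty$, the singular points $\omega^k\sigma_j$ of $U$ do not move. Here the $\sigma_j^m$ are distinct. Near $\sigma_j$ we have
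$$U=(\text{regular})\,(z-\sigma_j)^{\mu_j}\,(\text{regular})$$
for a unique dominant coweight $\mu_j\neq0$, which is also constant.

We denote the data $(\sigma_j,\mu_j)$ by $\mu$, and assume there is at least one singular point. Let $X_\mu$ be the family of all normalized functions $U(z)$ with these singularities. By (A4), taking the singular part defines an open embedding
$$\iota:X_\mu\longrightarrow \mathrm{Gr}_\mu=\prod_j\mathrm{Gr}^{\mu_j}$$
into a product of orbits in the affine Grassmannian. It carries conjugation by $K$ to the natural action on $\mathrm{Gr}_\mu$.

Let $Z$ be the centre of the simply connected group $G_{sc}$. Put
$$c_\mu=\exp\Big(2\pi i\sum_j\mu_j\Big)\in Z,\qquad Z_\tau=Z\cap\{g\,\tau(g)^{-1}:g\in G_{sc}\}.$$
The set $Z_\tau$ is a subgroup of $Z$ containing all $c\,\tau(c)^{-1}$ with $c\in Z$. For untwisted algebras it consists of the central elements whose diagram symmetry preserves $J$ (A2).

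**Theorem 1.**

(a) *The family $X_\mu$ is non-empty if and only if $c_\mu\in Z_\tau$. It is then smooth and irreducible, of dimension $\sum_j2\rho(\mu_j)$, where $2\rho$ is the sum of the positive roots.*

(b) *Every solution $B$ of (2.2) and every $U_0\in X_\mu$ determine a local solution $U(x,t)\in X_\mu$ of (2.3). The field $\tilde B=Bu^{-1}$ solves (2.2), and*
$$\tilde B^{-1}\partial_x\tilde B-B^{-1}\partial_xB=[P,E_+],\qquad \partial_t\tilde B\,\tilde B^{-1}-\partial_tB\,B^{-1}=[E_-,BQB^{-1}]. \tag{2.4}$$

(c) *Suppose that $E_\pm$ generate $\mathfrak g_{\pm1}$ as $\mathfrak k$-modules. Then a submanifold of $K\times X_\mu$ that is preserved by all the solutions $(B,U)$ in (b) is open.*

Part (c) says that no consistent constraint can reduce the number of fields in a family. For part (a) we need a lemma, whose proof adapts the alcove argument of [20].

**Lemma 1.** *For each $c\in Z_\tau$ there is a coweight $\nu$ in a $\tau$-stable Cartan subalgebra, minuscule or zero, with $e^{2\pi i\nu}=c$ and $\sum_{k=0}^{m-1}\tau^k\nu=0$.*

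*Proof.* The solutions of $g\tau(g)^{-1}=c$ form a union of components of the algebraic group $\{g:g\tau(g)^{-1}\in Z\}$. We may therefore take $g$ of finite order. Its centralizer in $\mathfrak g$ is $\tau$-stable, so it has a $\tau$-stable Cartan subalgebra $\mathfrak t'$ inside a $\tau$-stable Borel subalgebra (A5).

Write $g=e^{2\pi iy}$ with $y\in\mathfrak t'$. The affine root hyperplanes through $y$ correspond to the roots of the centralizer. The Borel subalgebra thus selects an alcove whose closure contains $y$. After shifting $y$ by the coroot lattice, we may assume that $0$ is a vertex of this alcove.

Set $\nu=y-\tau y$. Then $e^{2\pi i\nu}=c$ and $\sum_k\tau^k\nu=0$. The map $\xi\mapsto\tau\xi+\nu$ permutes the hyperplanes, fixes $y$ and preserves the chosen positive roots. Hence it preserves the alcove. So $\nu$, the image of $0$, is a vertex of the alcove, and $|\alpha(\nu)|\le1$ for all roots $\alpha$. ∎

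*Proof of Theorem 1.* (a) Let $U\in X_\mu$. Lift it to $G_{sc}$ along a ray from $\infty$ to $0$ that avoids the singularities, starting at $1$ and ending at $g$. The lift along the ray rotated by $\omega$ ends at $\tau(g)$. The sector between the rays contains one point $\omega^{k_j}\sigma_j$ for each $j$. Therefore $g\tau(g)^{-1}$ equals $\prod_j\tau^{k_j}(e^{2\pi i\mu_j})$ or its inverse, and so $c_\mu\in Z_\tau$.

Conversely, let $c_\mu\in Z_\tau$ and take $\nu$ from Lemma 1. By (A3) we can write $\nu=\sum_j\nu_j$, where the dominant conjugate of $\nu_j$ is at most $\mu_j$. The function
$$U(z)=\prod_j\prod_{k=0}^{m-1}\big(1-\omega^k\sigma_j/z\big)^{\tau^k\nu_j} \tag{2.5}$$
satisfies $U(\omega z)=\tau(U(z))$ and $U(\infty)=1$. It is regular at $0$ because the exponents add up to zero. Its singular part lies in the closure of $\mathrm{Gr}_\mu$. As the image of $\iota$ is open, it meets $\mathrm{Gr}_\mu$ itself. The remaining assertions follow from (A3).

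(b) Define $U=\iota^{-1}(\iota(U_0)\Psi)$ for small $x,t$. Near $\sigma_j$ this means $U=hU_0\Psi$ with $h$ regular. Hence the flat connection $\tilde A=UAU^{-1}-\partial U\,U^{-1}$ is regular for $z\neq0,\infty$. The term $\partial U\,U^{-1}$ is regular at $0$ and vanishes at $\infty$, so
$$\tilde A=(UAU^{-1})^{\infty}_{\ge0}+(UAU^{-1})^{0}_{<0}. \tag{2.6}$$
The superscript indicates the point of expansion, and the subscript the grades retained.

Formula (2.6) gives $\tilde A_t=uA_tu^{-1}$ and $\tilde A_x=A_x+[P,E_+]$. Equation (2.3) at $z=0$ identifies the zero grade part of $\tilde A_x$ with $\tilde B^{-1}\partial_x\tilde B$. It also gives $u^{-1}\partial_tu=[Q,B^{-1}E_-B]$. Thus $\tilde A$ is the Lax pair of $\tilde B$, and (2.4) holds.

(c) The first derivatives of a solution $B$ at a point are arbitrary. Varying $\partial_tB$, we see that the submanifold is locally of the form $K\times Y$. Then $Y$ is tangent to the vector fields on $\mathrm{Gr}_\mu$ given by $\mathfrak k$, $zE_+$ and $z^{-1}B^{-1}E_-B$. These elements generate $\hat{\mathfrak g}$. Elements of $\hat{\mathfrak g}$ have arbitrary finite jets at the points $\sigma_j$, so their vector fields span every tangent space of $\mathrm{Gr}_\mu$. Hence $Y$ is open. ∎

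The Lax pair determines $\tilde B$ up to a left factor, depending on $t$, that commutes with $E_-$. The choice $\tilde B=Bu^{-1}$ fixes this freedom. Note that $\tilde B$ and $B$ may lie in different components of $K$. For the Fordy-Gibbons BT the difference is the constant left factor $E_-^{-1}$, which can be dropped.

### 2.2 The Number of Auxiliary Fields

The two solutions determine $u=\tilde B^{-1}B$, and the remaining parameters of $U$ are the auxiliary fields. Their number $N_{\rm aux}(\mu)$ is the dimension of a generic fibre of the map
$$\mathrm{ev}:X_\mu\to K,\qquad U\mapsto u .$$
The family is of **type I** if $N_{\rm aux}(\mu)=0$. In that case $P$ and $Q$ are algebraic functions of $\tilde B^{-1}B$.

**Theorem 2.** *At each $U\in X_\mu$, the kernel of $d\,\mathrm{ev}$ is dual to the normal space $\mathcal N_U$ of the $K^\circ$-orbit through $U$. Consequently*
$$N_{\rm aux}(\mu)=\text{codimension of a generic }K^\circ\text{-orbit in }\mathrm{Gr}_\mu . \tag{2.7}$$
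*Moreover, $T_UX_\mu$ is a self-dual representation of the stabilizer of $U$.*

*Proof.* Let $\mathcal E$ be the sheaf of regular $\mathfrak g$-valued functions on the $z$-sphere. Put
$$\mathcal E'=U^{-1}\mathcal EU,\qquad \mathcal I=\mathcal E\cap\mathcal E',\qquad \mathcal S=\mathcal E+\mathcal E' .$$
Both $\mathcal E$ and $\mathcal E'$ are trivial bundles, self-dual under the Killing form $\kappa$. Hence $\mathcal S=\mathcal I^*$. A superscript $\tau$ will denote the part of a cohomology group that is invariant under $\xi(z)\mapsto\tau^{-1}\xi(\omega z)$.

The tangent space to $\mathrm{Gr}_\mu$ is $H^0(\mathcal E/\mathcal I)^\tau=H^0(\mathcal S/\mathcal E')^\tau$. The bundle $\mathcal E'(-\infty)$ has no cohomology, so the variations $\xi=U^{-1}\delta U$ fill the space
$$T_UX_\mu=H^0(\mathcal S(-\infty))^\tau .$$
Since $d\,\mathrm{ev}$ sends $\xi$ to $u\,\xi(0)$, we obtain
$$\ker d\,\mathrm{ev}=H^0(\mathcal S(-0-\infty))^\tau . \tag{2.8}$$

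The invariant form $dz/z$ identifies $\mathcal O(-0-\infty)$ with the canonical bundle. By Serre duality, (2.8) is dual to $H^1(\mathcal I)^\tau$. The inclusion $\mathcal I\subset\mathcal E$ gives the exact sequence
$$\mathfrak k=H^0(\mathcal E)^\tau\to H^0(\mathcal E/\mathcal I)^\tau\to H^1(\mathcal I)^\tau\to0 ,$$
whose first map is the infinitesimal action of $K$. Thus $H^1(\mathcal I)^\tau=\mathcal N_U$. Taking $U$ generic gives (2.7).

Finally, $\mathcal E(-\infty)$ also has no cohomology, so $T_UX_\mu\cong H^0(\mathcal S/\mathcal E)^\tau$. The residue of $\kappa(\cdot,\cdot)\,dz/z$ pairs this space perfectly with $H^0(\mathcal E/\mathcal I)^\tau\cong T_UX_\mu$. All these identifications commute with the stabilizer. ∎

In the principal gradation $K^\circ$ is a torus acting faithfully, so (2.7) becomes
$$N_{\rm aux}(\mu)=\sum_j2\rho(\mu_j)-\dim\mathfrak k . \tag{2.9}$$
For example, the least numbers for $D_n^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$ are $n-2$, $10$, $20$ and $50$.

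For any gradation of $A_n^{(1)}$, take two singular points with the first and last fundamental coweights. Then $\mathrm{Gr}_\mu=\mathbb P^n\times\mathbb P^{n*}$, and $K^\circ$ consists of block diagonal matrices with $|J|$ blocks. Generic orbits are labelled by the ratios of the $|J|$ blockwise pairings of a vector with a covector. Hence $N_{\rm aux}=|J|-1$. This gives $0$ in the homogeneous (AKNS) gradation, $1$ in the Yajima-Oikawa gradation, and $n$ in the principal one.

## 3 Type I Bäcklund Transformations

We number the nodes of the classical diagrams $0,\dots,n$ as in [22], so that a fork consists of the nodes $0,1$ or $n-1,n$. For the exceptional diagrams we specify $J$ by the algebra $\mathfrak k$.

**Theorem 3.** *A model admits a type I Bäcklund-gauge transformation if and only if, up to a symmetry of the diagram, it appears in the following table.*

| Diagram | Marked nodes |
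|---|---|
| $A_n^{(1)}$ | equally spaced nodes, including a single node |
| $A_{2n}^{(2)}$ | any single node |
| $B_n^{(1)}$, $A_{2n-1}^{(2)}$ $(n\ge3)$ | any single node; $\{0,1\}$ |
| $C_n^{(1)}$, $D_{n+1}^{(2)}$ $(n\ge2)$ | any single node; $\{0,n\}$; $\{k,k+1\}$ if $n=2k+1$ |
| $D_n^{(1)}$ $(n\ge4)$ | any single node; $\{0,1\}$; $\{0,n\}$ if $n$ is even; $\{k,k+1\}$ and $\{0,1,n-1,n\}$ if $n=2k+1$ |
| $E_6^{(1)}$ | $\mathfrak k=E_6,\ 3A_2,\ D_4+\mathbb C^2$ |
| $E_7^{(1)}$ | $\mathfrak k=E_7,\ A_7,\ E_6+\mathbb C$ |
| $E_8^{(1)}$ | $\mathfrak k=E_8$ |
| $F_4^{(1)}$, $E_6^{(2)}$ | either end node: $\mathfrak k=F_4,\ B_4$, respectively $F_4,\ C_4$ |
| $G_2^{(1)}$, $D_4^{(3)}$ | either end node: $\mathfrak k=G_2,\ A_2$ |

By Theorems 1 and 2, we must decide when some $\mu$ with $c_\mu\in Z_\tau$ has an open $K^\circ$-orbit on $\mathrm{Gr}_\mu$.

### 3.1 Construction

One singular point suffices for every entry of the table.

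**(i) The coroot of the highest root.** Take $\mu_1=\theta^\vee$, so that $c_\mu=1$. The minimal nilpotent orbit $\mathcal O_{\min}$ is open in $\mathrm{Gr}^{\theta^\vee}$. The group $K^\circ$ has an open orbit in it in the following cases:

- $m=1$, where $K^\circ=G$;
- a single node of $C_n^{(1)}$, where $Sp(2k)\times Sp(2n-2k)$ acts on $\mathcal O_{\min}=(\mathbb C^{2n}\setminus0)/\pm1$;
- the pairs $B_4\subset F_4$ and $A_2\subset G_2$, by [18].

**(ii) The other entries with $m=2$ or $3$.** Here $Z_\tau\ne1$. In the untwisted cases $J$ is preserved by a non-trivial central element, and in the twisted cases $\tau$ acts non-trivially on $Z$.

Take a minuscule $\nu$ from Lemma 1 and the matrix (2.5) with one singular point. Then $\mathcal S$ is the sum of a trivial bundle and of line bundles $\mathcal O(d_\alpha)$, one for each root. The degree $d_\alpha$ counts the $k$ with $\alpha(\tau^k\nu)=1$. At most three numbers from $\{0,\pm1\}$ with zero sum contain at most one $1$, so $d_\alpha\le1$. Thus the space (2.8) vanishes and the family is of type I.

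For $m=2$ the matrix is the simple factor $\big(\frac{z-\sigma}{z+\sigma}\big)^\nu$, as in [21], with $\nu(x,t)$ in a fixed $K^\circ$-orbit in $\mathfrak g_1$. The BT reads
$$\tilde B^{-1}B=e^{\pi i\nu},\qquad \tilde B^{-1}\partial_x\tilde B-B^{-1}\partial_xB=2\sigma[E_+,\nu],\qquad \partial_t\tilde B\,\tilde B^{-1}-\partial_tB\,B^{-1}=\tfrac2\sigma[B\nu B^{-1},E_-].$$

**(iii) $A_n^{(1)}$ with $m\ge2$ nodes at spacing $d$.** The $d$-th fundamental coweight rotates the diagram by $d$ steps, so it is allowed. A generic $d$-plane in $\mathbb C^{md}$ projects isomorphically onto each of the $m$ blocks. The group $GL(d)^m$ is transitive on such planes. The case $d=1$ is the Fordy-Gibbons BT.

**(iv) Twisted type $A$ with $m=4$.** Here $\tau(\xi)=-b^{-1}\xi^Tb$ with $b=1_p\oplus\beta$, where $\beta$ is a symplectic form on $\mathbb C^{2k}$ and $p,k\ge1$. For $v\in\mathbb C^p$ with $v^Tv=1$, and $w\in\mathbb C^{2k}$ with $w^\flat=w^T\beta$, put
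$$U=1+\frac{2\sigma}{z^2-\sigma^2}\begin{pmatrix}\sigma\,vv^T& z\,vw^\flat\\ iz\,wv^T& i\sigma\,ww^\flat\end{pmatrix}. \tag{3.1}$$
Using $w^\flat w=0$ one finds $U(z)^T\,b\,U(iz)=b$, which is the condition $U(iz)=\tau(U(z))$. The residue at $\sigma$ has rank one and $U^{-1}$ is regular there. Hence $\mathrm{Gr}_\mu=\mathbb P^{p+2k-1}$, and the $p+2k-1$ parameters of (3.1) cover an open subset of it. The value
$$u=(1-2vv^T)\oplus(1-2i\,ww^\flat)$$
determines $v$ and $w$ up to signs, so the family is of type I. For $p=k=1$ the affine algebra is that of the Tzitzéica model.

**(v) $C_n^{(1)}$, $D_n^{(1)}$ and $D_{n+1}^{(2)}$ with $m=4$.** These entries are treated in Appendix B.1.

This proves that every model in the table has a type I BT.

### 3.2 Necessary Conditions

Let $\Omega$ be the group of diagram symmetries induced by $Z$ in the untwisted case, and the group of all diagram symmetries in the twisted case. Conjugation by $u$ preserves the gradation. After multiplying $u$ by an element of $K^\circ$, it also preserves the standard Cartan and Borel subalgebras of $\mathfrak k$. It then permutes the simple affine roots by an element $\gamma\in\Omega$ with $\gamma J=J$. This element is the same for all $U\in X_\mu$.

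**Lemma 2.** *If $X_\mu$ is of type I, then $J$ is a single orbit of $\gamma$.*

*Proof.* The simple roots identify the centre of $\mathfrak k$ with the space of $(y_i)_{i\in J}$ satisfying $\sum a_iy_i=0$. If $\gamma$ has two orbits in $J$, some central $h\neq0$ is fixed by $u$ for every $U\in X_\mu$. The vector field of $h$ then lies in $\ker d\,\mathrm{ev}$, which is generically zero. So $h$ acts trivially on $\mathrm{Gr}_\mu$, and hence on a flag variety of $G$ of positive dimension. This contradicts the simplicity of $\mathfrak g$. ∎

**Lemma 3.** *A model with a type I family either appears in the table or has a type I family in which all the coweights are minuscule.*

*Proof.* Let $\bar X=\iota^{-1}(\overline{\mathrm{Gr}_\mu})$. It is an irreducible affine variety (A4) with a dense $K^\circ$-orbit, so its invariant regular functions are constant. Since $K^\circ$ is reductive, the same holds on each closed stable subvariety.

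*First case: all $\mu_j$ lie in the coroot lattice.* Then $1\in\bar X$, so $\gamma=1$, and $J$ is a single node by Lemma 2. All such classical models are in the table, and only the exceptional diagrams remain.

For $e\in\mathcal O_{\min}$ and small $\varepsilon$, the variety $\bar X$ contains the element with singular part $\exp(\varepsilon e/(z-\sigma_1))$. This element is $1+\varepsilon\xi+O(\varepsilon^2)$, where
$$\xi(z)=\sum_k\frac{\tau^ke}{\omega^{-k}z-\sigma_1}.$$
The invariant $\mathrm{tr}\,[(\mathrm{Ad}\,U(z_1)-1)(\mathrm{Ad}\,U(z_2)-1)]$ vanishes at $U=1$, hence on all of $\bar X$. Its $\varepsilon^2$ term gives $\kappa(\xi(z_1),\xi(z_2))=0$. Taking residues, we get $\kappa(e,\tau e)=0$ for all $e\in\mathcal O_{\min}$.

Use a Cartan subalgebra of $\mathfrak g$ containing one of $\mathfrak k$. Let $\alpha$ be a long root fixed by $\tau$, with $\tau e_{\pm\alpha}=\zeta^{\pm1}e_{\pm\alpha}$. The element $e=e_\alpha+h_\alpha-e_{-\alpha}$ lies in $\mathcal O_{\min}$, and $\kappa(e,\tau e)$ is a non-zero multiple of $2-\zeta-\zeta^{-1}$. Hence $\zeta=1$ and $e_{\pm\alpha}\in\mathfrak k$.

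For $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$ this forces $\tau=1$. For $F_4^{(1)}$ and $E_6^{(2)}$ there are 24 such roots, so $\dim\mathfrak k\ge28$, whereas the inner nodes give dimensions 24, 16 and 18. For $G_2^{(1)}$ and $D_4^{(3)}$ there are 6 such roots, so $\dim\mathfrak k\ge8$, whereas the middle node gives 6. The model is therefore in the table.

*Second case: some $\mu_j$ is not in the coroot lattice.* Replace each $\mu_j$ by the minuscule or zero coweight below it, and discard the zeros. The new data $\mu'$ satisfy $c_{\mu'}=c_\mu$, so $X_{\mu'}$ is non-empty. It is smooth and closed in $\bar X$, and it has only constant invariants.

Choose a closed orbit in $X_{\mu'}$. Let $H$ be the identity component of its reductive stabilizer, and $\mathcal N$ its normal space. By (A6), $\mathcal N$ has only constant $H$-invariant polynomials. It is also self-dual, because the tangent space (Theorem 2), $\mathfrak k$ and $\mathrm{Lie}\,H$ are all self-dual.

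Suppose that $H$ has no open orbit in $\mathcal N$. Then it has a non-constant rational invariant, and hence a homogeneous semi-invariant $f$ of positive degree. Self-duality provides a semi-invariant $f'$ of the same degree with the inverse character. The product $ff'$ is a non-constant invariant, a contradiction. So $H$ has an open orbit in $\mathcal N$, and $X_{\mu'}$ is of type I by (A6). ∎

### 3.3 Exclusion of the Remaining Models

Consider a model outside the table that has a type I family. By Lemma 2, $J$ is an orbit of an element of $\Omega$. By Lemma 3, we may assume that $\mathrm{Gr}_\mu$ is a product of minuscule flag varieties. The group $K^\circ$ then has an open orbit on each factor and on each pair of factors.

For inner $\tau=\mathrm{Ad}\,D\neq1$, two factors cannot be the closed orbits in $\mathbb P(V)$ and $\mathbb P(V^*)$ for dual representations. Indeed,
$$\frac{\langle w,Dv\rangle}{\langle w,v\rangle},\qquad v\in V,\quad w\in V^*, \tag{3.2}$$
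would be a non-constant invariant, because $D$ is not a scalar and the two orbits span $V$ and $V^*$.

We now go through the orbits $J$ that are not in the table.

**Classical diagrams.** The only such orbits are $\{k,n-k\}$ with $n-2k\ge2$. Here $k\ge1$ for $C_n^{(1)}$ and $D_{n+1}^{(2)}$, and $k\ge2$ for $D_n^{(1)}$. They are excluded in Appendix B.1.

**$E_8^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$.** There are no minuscule coweights.

**$E_6^{(1)}$.** The minuscule flag varieties have dimension 16. This excludes $\mathfrak k=4A_1+\mathbb C^2$, of dimension 14. The other candidate is $A_5+A_1$, of dimension 38, which allows at most two factors. It has $Z_\tau=1$, so there must be exactly two factors and they must be dual. This is excluded by (3.2).

**$E_7^{(1)}$.** The minuscule representation is self-dual, so (3.2) leaves one factor, of dimension 27. Then $Z_\tau\ne1$, which excludes $D_6+A_1$ and $A_5+A_2$. The algebra $3A_2+\mathbb C$ has dimension 25 and is too small. The cases $2A_3+A_1$ and $D_4+2A_1+\mathbb C$ are excluded in Appendix B.2.

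**$E_6^{(2)}$, $D_4^{(3)}$.** Here $\gamma=1$, so $u$ acts on $\mathfrak k$ by an inner automorphism. The open orbit is a finite cover of the $K^\circ$-conjugacy class of $u$, whence
$$\dim X_\mu\le\dim\mathfrak k-\mathrm{rank}\,\mathfrak k .$$
In $E_6^{(2)}$ the algebras $2A_2$ and $A_3+A_1$ give the bounds 12 and 14, both less than 16. In $D_4^{(3)}$ the algebra $2A_1$ gives the bound 4, less than 6. The last case, $B_3+A_1$ in $E_6^{(2)}$, is excluded in Appendix B.2.

This completes the proof of Theorem 3. ∎

Two consequences deserve mention. First, the Tzitzéica model fails the condition of Lemma 2, because no symmetry exchanges its two nodes. The same twisted algebra with only one marked node does admit a type I BT.

Second, let $m=2$, which is the case of the symmetric space models. Then $K^\circ$ has finitely many orbits on every flag variety [26]. Since $\mathrm{Gr}^{\theta^\vee}$ has one-dimensional fibres over a flag variety, $N_{\rm aux}(\theta^\vee)\le1$. The least number of auxiliary fields is therefore 0 for the symmetric spaces in the table and exactly 1 for all others.

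## 4 $A_n$ Type II Bäcklund-gauge Transformation

We now use the notation of [1] for the abelian $sl(n+1)$ model, with solutions $\phi,\psi$ and spectral parameter $\lambda$. Put
$$q_a=\phi_a-\psi_a,\qquad q_0=q_{n+1}=0,\qquad \epsilon_a=e^{q_a-q_{a-1}},\qquad s=\frac{\sigma^{n+1}}{\lambda},\qquad s'=\frac{(-\sigma)^{n+1}}{\lambda}.$$
The matrix $U(q,\Lambda,\sigma)$ conjectured in [1] has diagonal entries $U_{aa}=1+s\epsilon_a$ and, for $l\ge1$,
$$U_{a+l,a}=\frac{\sigma^l\,e^{\Lambda_a+\cdots+\Lambda_{a+l-1}}}{\prod_{i=a+1}^{a+l-1}(1+\epsilon_i)},\qquad U_{a,a+l}=s\,\sigma^{-l}e^{-\Lambda_a-\cdots-\Lambda_{a+l-1}}\prod_{i=a}^{a+l}(1+\epsilon_i). \tag{4.1}$$
We have corrected one index and one sign in the general formula of [1], so that it agrees with the $sl(3)$ matrix given there. We assume $\epsilon_a\neq-1$ for all $a$.

**Theorem 4.** *Let $n\ge1$ and let $\phi$ be any solution. With the matrix (4.1), equation (2.3) is a compatible first order system for $q$ and the $n$ auxiliary fields $\Lambda_a$, with arbitrary initial values. The field $\psi=\phi-q$ is again a solution. Moreover,*
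$$\det U=(1-s)^n(1-s'),\qquad U(q,\Lambda,\sigma)\,U(-q,\Lambda,-\sigma)=(1-s)(1-s'). \tag{4.2}$$

*Proof.* Let $M$ be the rank one matrix with $M_{aa}=1+\epsilon_a$ and $M_{a+1,a}=\sigma e^{\Lambda_a}$. The vanishing of its $2\times2$ minors determines its other entries. They are $U_{ab}$ for $a>b$ and $U_{ab}/s$ for $a<b$. Let $L$ be the identity plus the strictly lower triangular part of $M$. Then
$$U=(1-s)L+sM=L\,(1-s+s\Pi),\qquad \Pi=L^{-1}M . \tag{4.3}$$

The matrix $M-L$ is upper triangular with diagonal entries $\epsilon_a$, so $\det(\Pi-1)=1$. Since $\Pi$ has rank one, this means $\mathrm{tr}\,\Pi=1+(-1)^n$. The eigenvalues of $1-s+s\Pi$ are therefore $1-s$, taken $n$ times, and $1-s'$. This proves the determinant formula.

Using $\Pi^2=(\mathrm{tr}\,\Pi)\,\Pi$ we find
$$(1-s)(1-s')\,U^{-1}=(1-s'-s\Pi)L^{-1}=(1-s')L^{-1}+s'M',\qquad M'=(-1)^n\Pi L^{-1}.$$
Multiply by $U$ and compare the terms in $\lambda^{-2}$. This gives $M'-L^{-1}=(M-L)^{-1}$, which is upper triangular with diagonal entries $\epsilon_a^{-1}$. So $M'$ has rank one, its diagonal entries are $1+\epsilon_a^{-1}$, and its strictly lower triangular part is that of $L^{-1}$. In particular $M'_{a+1,a}=-\sigma e^{\Lambda_a}$. Comparison with (4.3) gives the second formula of (4.2).

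Now set $\lambda=z^{n+1}$ and multiply the $(a,b)$ entry of each matrix by $z^{b-a}$. This conjugation brings the Lax pair of [1] to the form (2.1). The matrix $U$ becomes a polynomial in $\sigma/z$ with constant term $1$ and top coefficient $\mathrm{diag}(\epsilon_a)$. In $PGL(n+1)$ it is thus regular at $0$, with $u=\mathrm{diag}(\epsilon_a)$.

Its singularities can be read from (4.3).

- For even $n$, the matrix $\Pi/2$ is a rank one projector. The singular points are $\sigma$ and $-\sigma$, with the last and first fundamental coweights.
- For odd $n$, we have $\Pi^2=0$ and $U=(1-s)L\exp\big(\tfrac{s}{1-s}\Pi\big)$. The singular point is $\sigma$, with coweight $\theta^\vee$.

In both cases $\dim X_\mu=2n$. The holomorphic map $(q,\Lambda)\mapsto U$ is locally injective, so $(q,\Lambda)$ are local coordinates on $X_\mu$. Theorem 1(b) now gives the solution of (2.3) in $PGL(n+1)$, and $\tilde B=Bu^{-1}$ means $\psi=\phi-q$. Since $\det U$ is constant and the Lax pair is traceless, (2.3) also holds as a matrix equation. ∎

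The scalar in the inversion formula (4.2) equals $(1-s)^{1-n}\det U$, the value found in [1] for $n\le3$. By Theorem 1(c), none of the $n$ auxiliary fields can be eliminated.

## 5 Extension to the Integrable Hierarchies

Suppose that $E_\pm$ are semisimple, and recall the construction of the higher flows [3]. There is a formal series $\Theta=1+O(z^{-1})$ such that $\Theta^{-1}(\partial_x+A_x)\Theta$ has coefficients in the centralizer of $E_+$. Likewise, a series $\bar\Theta=B^{-1}(1+O(z))$ does this for $\partial_t+A_t$ and $E_-$.

Let $b_N$ and $b_{-N}$ be elements of grades $N$ and $-N$, with $N>0$, in the centres of the two centralizers in $\hat{\mathfrak g}$. The potentials
$$A_{t_N}=(\Theta b_N\Theta^{-1})_{\ge0},\qquad A_{t_{-N}}=(\bar\Theta b_{-N}\bar\Theta^{-1})_{<0} \tag{5.1}$$
do not depend on the choice of $\Theta$ and $\bar\Theta$. The hierarchy is the condition that they form a flat connection together with (2.1).

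Let $B$ solve the hierarchy in finitely many times, and let $\Psi$ depend on all of them. Define $U$ as in the proof of Theorem 1(b). The transformed connection is flat and is given by (2.6) in every direction. It remains to identify it with (5.1) for the field $\tilde B$.

Since $\partial+\tilde A=U(\partial+A)U^{-1}$, the series
$$U\Theta=1+O(z^{-1}),\qquad U\bar\Theta=\tilde B^{-1}(1+O(z))$$
are valid choices of $\Theta$ and $\bar\Theta$ for $\tilde B$. For a positive flow the second term of (2.6) vanishes. Conjugation by $U$ at $\infty$ preserves the negative grades, so
$$\tilde A_{t_N}=\big(U\Theta\,b_N\,(U\Theta)^{-1}\big)_{\ge0}.$$
For a negative flow the first term of (2.6) vanishes, and the same argument at $z=0$ gives
$$\tilde A_{t_{-N}}=\big(U\bar\Theta\,b_{-N}\,(U\bar\Theta)^{-1}\big)_{<0}.$$

Thus each family $X_\mu$, and in particular the matrix (4.1), gives a BT for every flow, with the same auxiliary fields. Theorems 1 to 3 do not require semisimplicity, and apply to (2.2) also when $\mathfrak g_{\pm1}$ contain no non-zero semisimple elements.

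## 6 Conclusion and Further Developments

We have classified the Bäcklund-gauge transformations of abelian and non-abelian affine Toda models and counted their auxiliary fields. The count turns the existence of a type I BT into a question about open orbits, which Theorem 3 answers for every affine diagram and every set of marked nodes. The conjecture of [1] corresponds to one family in the principal gradation of $A_n^{(1)}$.

The table is invariant under reversal of the arrows of the diagram. Our proof obtains this case by case, and a direct explanation would be welcome.

We have not considered transformations that are singular at $z=0$ or $\infty$, nor reality conditions. It would also be interesting to construct Lagrangian defects for the non-abelian entries of the table.

## Appendix A: Affine Algebraic Structure

**(A1) Gradations** [22, ch. 8]. The affine algebra, without centre and derivation, with the gradation defined by $J$, is isomorphic to $\bigoplus z^k\mathfrak g_k$. The algebra $\mathfrak k$ has the unmarked nodes as its Dynkin diagram and has a centre of dimension $|J|-1$. The module $\mathfrak g_1$ is the sum of the irreducible modules with lowest weights $\alpha_i$, $i\in J$. The automorphism $\tau$ is inner exactly when $r=1$.

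**(A2) The centre** [20]. Conjugacy classes of finite order elements of $G_{sc}$ correspond to rational points of the closed alcove. Multiplication by $Z$ acts on the alcove by those symmetries of the untwisted diagram whose linear part lies in the Weyl group. For $\tau=\mathrm{Ad}\,D$, a central element $c$ lies in $Z_\tau$ exactly when $cD$ is conjugate to $D$. This says that its symmetry preserves $J$.

**(A3) The affine Grassmannian** [23, 17]. Let $y=z-\sigma$. The orbit $\mathrm{Gr}^\mu$ of $y^\mu$ under $G[[y]]$ in $G[[y]]\backslash G((y))$ is smooth and irreducible, of dimension $2\rho(\mu)$. It is an affine bundle over a flag variety of $G$, and equals that flag variety if $\mu$ is minuscule. Its closure is the union of the $\mathrm{Gr}^{\mu'}$ with $\mu'\le\mu$, meaning that $\mu-\mu'$ is a sum of positive coroots.

Each class modulo the coroot lattice has a least dominant element, which is minuscule or zero. This element and its conjugates are weights of every irreducible representation of the dual group in that class. Applying this to a tensor product gives the decomposition $\nu=\sum\nu_j$ used in Theorem 1.

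The least non-zero dominant element of the coroot lattice is $\theta^\vee$. The map $e\mapsto\exp(e/y)$ embeds $\mathcal O_{\min}$ as an open subset of $\mathrm{Gr}^{\theta^\vee}$, and the latter has one-dimensional fibres over its flag variety.

**(A4) The embedding $\iota$** [23]. Choose a point of the affine Grassmannian at each $\sigma_j$ and transport it by $\tau$ to the points $\omega^k\sigma_j$. These data define a $G$-bundle on the sphere, trivialized away from those points. They are the singular parts of a rational function $U$ exactly when the bundle is trivial. The function with $U(\infty)=1$ is then unique, and hence equivariant.

Because $H^1(\mathbb P^1,\mathcal O)=0$, triviality is an open condition and $U$ depends regularly on the data. Thus $\iota$ is an open embedding. The functions $U$ for which $\mathrm{Ad}\,U$ has poles of bounded order form an affine variety, with the partial fraction coefficients as coordinates. The variety $\bar X$ is closed in one of these.

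**(A5) Automorphisms** [24]. A finite order automorphism of a reductive Lie algebra preserves a Borel subalgebra and a Cartan subalgebra inside it. The fixed subgroup of $\tau$ in $G_{sc}$ is connected.

**(A6) Invariants** [25]. A connected group has an open orbit on an irreducible variety exactly when its rational invariants are constant. A closed orbit of a reductive group in a smooth affine variety has a reductive stabilizer. By Luna's slice theorem, the quotient of its normal space by the stabilizer has the same dimension as the quotient of the variety.

We also use the following version of the slice argument. Let a point of a smooth affine variety or flag variety $Y$ have reductive stabilizer in $K^\circ$, with identity component $H$ and normal space $\mathcal N$. Then $K^\circ$ has an open orbit in $Y$ if and only if $H$ has one in $\mathcal N$. To see this, choose an $H$-stable affine neighbourhood and an equivariant map to the tangent space that is étale at the point. The preimage $W$ of an $H$-stable complement to the orbit directions is étale over $\mathcal N$ near the point, and $K^\circ\times_HW\to Y$ is étale there too.

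## Appendix B: Gradations of Order Four

The normal spaces below all have the form $F\otimes F'$, where $F$ is orthogonal and $F'$ carries a symplectic form $\beta$. Write an element as a matrix $y:F\to F'$, using an orthonormal basis of $F$. If $\dim F\ge2$ and $F'\ne0$, then
$$\mathrm{tr}\,(y^T\beta y)^2 \tag{B.1}$$
is a non-constant invariant, so there is no open orbit. If $\dim F\le1$, then $Sp(F')$ has an open orbit. By (A6), this decides each case.

### B.1 Classical Algebras

Let $J=\{k,n-k\}$ and $l=n-2k\ge1$. We regard $J=\{0,1,n-1,n\}$ in $D_n^{(1)}$ as the case $k=1$. Then $\tau=\mathrm{Ad}\,D$, where $D$ is an isometry of the defining representation
$$V=V_1\oplus V_{-1}\oplus V_i\oplus V_{-i}.$$
The subscripts are the eigenvalues of $D$, and the dimensions are $a,a,l,l$. Here $a=2k\ge2$ for $C_n^{(1)}$ and $D_n^{(1)}$, and $a=2k+1$ for $D_{n+1}^{(2)}$.

**Existence of the families.** For $C_n^{(1)}$ and $D_n^{(1)}$, the Lagrangian and spinor coweights induce diagram symmetries that preserve $J$. They are therefore allowed.

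For $D_{n+1}^{(2)}$, take an isometry exchanging $V_1$ with $V_{-1}$ and $V_i$ with $V_{-i}$. Adjust its determinant to 1 by a reflection in $V_1$. It anticommutes with $D$ and so defines an element of $K$. This element acts by $-1$ on the centre of $\mathfrak k$'s summand $gl(l)$, so it is not in $K^\circ$. By (A5), $Z_\tau$ is then strictly larger than the index two subgroup $\{c\,\tau(c)^{-1}\}$. Hence $Z_\tau=Z$.

**Symplectic case.** The group is $Sp(a)^2\times GL(l)$, and the only minuscule flag variety is the Lagrangian Grassmannian. Take the point $\Gamma=\Gamma_1\oplus\Gamma_2$. Here $\Gamma_1$ is the graph of an anti-isometry $V_1\to V_{-1}$, and $\Gamma_2\subset V_i\oplus V_{-i}$ is the graph of a non-degenerate symmetric form.

The stabilizer has Lie algebra $sp(a)+so(l)$. In the tangent space $S^2\Gamma^*$, the orbit fills $S^2\Gamma_1^*+S^2\Gamma_2^*$. Hence $\mathcal N=\mathbb C^l\otimes\mathbb C^a$, and there is an open orbit exactly when $l=1$.

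**Orthogonal case.** The group is $SO(a)^2\times GL(l)$. On the quadric, the ratio $(v_1,v_1)/(v_{-1},v_{-1})$ is a non-constant invariant. The two spinor varieties are exchanged by a reflection in $V_1$, so it suffices to consider one of them. Its tangent space at a maximal isotropic subspace $\Gamma$ is $\wedge^2\Gamma^*$.

For even $l$, take $\Gamma=\Gamma_1\oplus\Gamma_2$ as above, with a skew form in place of the symmetric one. The stabilizer is $so(a)+sp(l)$ and $\mathcal N=\mathbb C^a\otimes\mathbb C^l$. There is an open orbit exactly when $a=1$.

For odd $l$, split $V=V'\oplus V''$ orthogonally, with all four eigenspaces of $V'$ one-dimensional. Take $\Gamma=\Gamma_0\oplus\Gamma_1\oplus\Gamma_2$. Here $\Gamma_1\oplus\Gamma_2\subset V''$ is as in the even case, and $\Gamma_0$ is the graph of an anti-isometry $V'_i\oplus V'_{-i}\to V'_1\oplus V'_{-1}$.

The stabilizer preserves $\Gamma_1=\Gamma\cap(V_1\oplus V_{-1})$ and $\Gamma_2=\Gamma\cap(V_i\oplus V_{-i})$, and hence $V''$ and $V'$. The $GL(1)$ acting on $V'$ moves $\Gamma_0$. The stabilizer is therefore $\mathfrak h=so(a-1)+sp(l-1)$. With $F=\mathbb C^{a-1}$ and $F'=\mathbb C^{l-1}$, we have as $\mathfrak h$-modules
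$$\mathfrak k/\mathfrak h=\wedge^2F+\wedge^2F'+2F+2F'+\mathbb C,\qquad \wedge^2\Gamma^*=\mathfrak k/\mathfrak h+F\otimes F' .$$
So $\mathcal N=F\otimes F'$, and there is an open orbit exactly when $a\le2$ or $l=1$.

These conditions give the entries of section 3.1(v) and the classical exclusions of section 3.3.

### B.2 Exceptional Algebras

Three cases remain, each with $m=4$. In each, $\mathfrak k$ lies in the fixed algebra $\mathfrak m=\mathfrak g_0+\mathfrak g_2$ of the involution $\tau^2$. We identify $\mathfrak m$ by its dimension, $\dim\mathfrak g-2\dim\mathfrak g_1$.

**$\mathfrak k=B_3+A_1$ in $E_6^{(2)}$.** Here $\mathfrak g_{\pm1}\cong\mathbb C^8\otimes\mathbb C^2$, so $\dim\mathfrak m=46$ and $\mathfrak m=so(10)+\mathbb C$. This Levi subalgebra fixes a point in each minuscule flag variety. The tangent space there is a 16-dimensional summand of $\mathfrak g_1+\mathfrak g_{-1}$. As a $\mathfrak k$-module it is $\mathbb C^8\otimes\mathbb C^2$, and (B.1) applies.

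**The two cases in $E_7^{(1)}$.** In both, $\dim\mathfrak g_1=32$, so $\dim\mathfrak m=69$ and $\mathfrak m=so(12)+sl(2)$. Under $\mathfrak m$,
$$\mathfrak g=\mathfrak m+(32,2),\qquad 56=(12,2)+(32',1).$$
The weight vectors of the two summands of the $56$ generate two closed $\mathfrak m$-orbits in the 27-dimensional flag variety:

- the product of a 10-dimensional quadric with $\mathbb P^1$, whose normal space is a half-spinor of $so(10)$;
- a 15-dimensional spinor variety, whose normal space is $\mathbb C^6\otimes\mathbb C^2$ under $gl(6)+sl(2)$.

For $\mathfrak k=so(8)+so(4)+\mathbb C$, a generic point of the first orbit has stabilizer $so(7)+so(3)$. Its $K^\circ$-orbit has dimension 11 and is thus open in the $\mathfrak m$-orbit. Hence $\mathcal N=\mathbb C^8\otimes\mathbb C^2$.

For $\mathfrak k=so(6)+so(6)+sl(2)$, take in the second orbit the graph of an anti-isometry between the two copies of $\mathbb C^6$. Its stabilizer is $so(6)+sl(2)$, and its $K^\circ$-orbit has dimension 15. Hence $\mathcal N=\mathbb C^6\otimes\mathbb C^2$.

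In both cases (B.1) shows that there is no open orbit in the flag variety.
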